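# Sparse principal subspace estimation by thresholding in subquadratic time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Principal components can be estimated from few observations if they involve only $s$ of the $p$ variables. Fast thresholding methods do this when the covariance matrix is a low rank perturbation of the identity. For a general covariance matrix, recovery of a whole principal subspace has relied on semidefinite programming. A recent combinatorial method finds one vector of the subspace, but removing that vector can destroy the sparsity needed to find the next. We propose a thresholding procedure that recovers the entire subspace, of any dimension, without such deflation. For a fixed normalized eigengap and accuracy, it uses $n=O(s^2\log(e+p/s^2))$ observations and $O(np^2)$ operations. For every $q>1$, a variant uses $O(s^{2q}\log p)$ observations and time subquadratic in $p$, and the exponent of $p$ is at most $1.62$ for large $q$.

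## 1. Introduction

The goal of principal component analysis (PCA) is to estimate the span of the $k$ leading eigenvectors of a $p\times p$ covariance matrix $\Sigma$ from $n$ observations. When $p$ is much larger than $n$, the sample eigenvectors can be inconsistent [Johnstone and Lu (2009)]. It is then common to assume that the leading eigenvectors are supported on an unknown set of $s$ variables. A search over all such sets is infeasible, so a method must be judged by both its sample size and its running time.

Much is known for the spiked model, in which all the remaining eigenvalues are equal. Diagonal thresholding [Johnstone and Lu (2009)] and iterative thresholding [Ma (2013)] apply there. Covariance thresholding succeeds with about $s^2\log(e+p/s^2)$ observations [Deshpande and Montanari (2016)]. Reductions from the planted clique problem indicate that the power $s^2$ cannot be lowered in polynomial time [Berthet and Rigollet (2013)].

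For a general $\Sigma$ with an eigengap, the semidefinite program of Vu, Cho, Lei and Rohe (2013) recovers the subspace from about $s^2\log p$ observations. It is expensive: the implementation of Wang, Lu and Liu (2014) repeatedly diagonalizes $p\times p$ matrices. Kumar, Sarkar, Tian and Zhang (2026) showed that several standard thresholding methods fail in this model. They also showed that the truncated power method of Yuan and Zhang (2013), restarted from every coordinate, finds *one* vector near the subspace, using about $s^2\log s\log p$ observations and $O(np^2)$ operations. They left recovery of the whole subspace unresolved and exhibited a barrier to obtaining it by deflation. They also asked whether the time can be made linear in $p$. Iakovidis and Pensia (2026) gave fast algorithms for a related certification problem, which concerns the variance in a single sparse direction.

In this paper we solve the subspace problem. For a fixed normalized eigengap, our procedure has the running time of Kumar et al. and the sample size of Deshpande and Montanari, and neither bound depends on $k$. We also go below quadratic time, at the price of an arbitrarily small increase in the exponent of $s$ in the sample size. To our knowledge, neither time bound was known for $k\ge2$ and general $\Sigma$. We do not reach linear time, but we reduce that question to the computation of one thresholded covariance matrix.

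From Kumar et al. we take the use of all coordinate vectors as starting points, of iterates with more than $s$ nonzero entries, and of fresh data in each step. Approximating a spectral projection without computing eigenvectors is a known technique [see, e.g., Frostig, Musco, Musco and Sidford (2016)], and so is the use of $(\Sigma-\mu I)^2$ to isolate part of a spectrum [Wang and Zunger (1994)]. Our contribution is an approximation that remains stable when every intermediate vector is thresholded. The subquadratic version uses the correlation search of Valiant (2015) and Karppa, Kaski and Kohonen (2018). Pensia (2024) applied such a search to robust sparse mean estimation.

Section 2 states the model and reduces the problem to variable selection. Section 3 contains the procedure and the main results. Section 4 treats a version based on a single thresholded covariance matrix. The proofs are collected in Section 5.

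## 2. The model and a reduction to variable selection

We write $\|\cdot\|$ for the Euclidean and operator norms and $\|\cdot\|_F$ for the Frobenius norm. The coordinate vectors are $e_i$, and $P_J$ is the projection onto the coordinates in $J$. The letters $c$ and $C$ denote positive universal constants, and $C_q$ depends only on $q$. Time is measured in arithmetic operations, with a cubic cost for diagonalizing a matrix.

Let $X_1,\ldots,X_n$ be independent copies of a centered vector $X\in\mathbb R^p$ such that
$$
E\exp(u'X)\le \exp(\sigma^2\|u\|^2/2)\qquad\text{for all }u. \tag{1}
$$
Let $\lambda_1\ge\cdots\ge\lambda_p$ be the eigenvalues of its covariance matrix $\Sigma$. For some $k<p$ and $\kappa\ge1$, we assume that
$$
\lambda_k-\lambda_{k+1}\ge \sigma^2/\kappa . \tag{2}
$$
Let $\Pi$ be the projection onto the span of the $k$ leading eigenvectors. The sparsity condition is
$$
S=\{i:\Pi e_i\neq0\}\quad\text{has at most } s \text{ elements}. \tag{3}
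$$
Nothing else is assumed about $\Sigma$. The numbers $k$, $s$, $\sigma$ and $\kappa$ are given, and $S$ is unknown.

We rescale so that $\sigma^2=1/2$. Then (1) implies $0\le\lambda_j\le1/2$. For a target error $\eta\in(0,1]$, put
$$
\Delta=\frac1{6\kappa},\qquad \varepsilon=\frac{\eta\Delta}{5\sqrt s},\qquad L=\log(e+p/s^2).
$$
Thus $\lambda_k-\lambda_{k+1}\ge3\Delta$.

The power method is drawn toward the largest eigenvalues and loses the other directions. The usual remedy is to project out each estimated direction. Kumar et al. (2026) showed that the resulting matrix can have a fully dense leading eigenvector, however accurate the estimate is. We therefore estimate the numbers
$$
\ell_i=\|\Pi e_i\|,\qquad i=1,\ldots,p,
$$
separately. By the next lemma, it is enough to find the variables with large $\ell_i$.

**Lemma 1.** *Assume (2) and (3). Let $J$ contain every $i$ with $\ell_i>5\varepsilon/2$, and let $A$ be positive semidefinite with $\|P_J(A-\Sigma)P_J\|\le\varepsilon$. Then $|J|\ge k$. If $\hat\Pi$ projects onto the span of $k$ leading eigenvectors of the $J\times J$ block of $A$, padded with zeros, then $\|\hat\Pi-\Pi\|_F\le\eta$.*

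## 3. Sparse subspace estimation by thresholding

Let $H_h(u)$ be the vector with components $u_jI(|u_j|>h)$. The basic *step* depends on a center $\mu\in[0,1]$, an integer $r$ and two estimators $A_1,A_2$ of $\Sigma$. It maps $x$ to $x^+$ as follows:
$$
\begin{aligned}
&h=2\|x\|/\sqrt r,\qquad u=(A_1-\mu I)x,\qquad J=\operatorname{supp}(x)\cup\{j:|u_j|>h\},\\
&y=P_Ju,\qquad v=x-(A_2-\mu I)y,\qquad x^+=H_h(v).
\end{aligned}\tag{4}
$$
Without estimation error or thresholding, this is multiplication by $I-(\Sigma-\mu I)^2$. The inclusion of $\operatorname{supp}(x)$ in $J$ guarantees that the step still contracts the part of $x$ orthogonal to the principal subspace.

**Definition 1.** A product $Az$ is *$(\alpha,\beta,r)$-accurate* if
$$
\|P_S(A-\Sigma)z\|\le\alpha\|z\|\quad\text{and}\quad \max_{|K|\le3r}\|P_K(A-\Sigma)z\|\le\beta\|z\|.
$$

**Lemma 2.** *Let $\sqrt{s/r}\le\alpha\le\beta\le1/5$, and let $x$ have at most $r$ nonzero components.*

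(i) *If $A_1x$ is $(\alpha,\beta,r)$-accurate, then $y$ has at most $2r$ nonzero components and $\|y\|\le2\|x\|$.*

(ii) *If $A_2y$ is also $(\alpha,\beta,r)$-accurate, then $x^+$ has at most $r$ nonzero components, $\|x^+\|\le(1+7\beta)\|x\|$, and*
$$
\|\Pi x^+-[I-(\Sigma-\mu I)^2]\Pi x\|\le7\alpha\|x\|.
$$

(iii) *If in addition $\mu\ge\lambda_{k+1}+\Delta$, then*
$$
\|(I-\Pi)x^+\|\le e^{-\Delta^2/2}\|(I-\Pi)x\|+7\beta\|x\|.
$$

Repeating the step $m$ times retains the eigenvalues near $\mu$. To treat all $k$ leading eigenvalues alike, we sum over centers. Given a cutoff $\theta\in(0,1/2)$, a *round* with parameters $(m,r)$ acts on $x$ as follows. For each center
$$
\mu=\theta+j/m,\qquad 0\le j<\lfloor m(1-\theta)\rfloor,
$$
start from $H_{2\|x\|/\sqrt r}(x)$, apply $m$ steps, and call the result $x^\mu$. The round returns
$$
\frac1{mZ_m}\sum_\mu x^\mu,\qquad Z_m=\int_{-1}^1(1-w^2)^m\,dw. \tag{5}
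$$
In the absence of errors, (5) applies to $\Sigma$ a discretized convolution of the indicator of $[\theta,1]$ with Landau's kernel.

We start from $x_0=e_i$ and perform $T=\lceil\log_4(1/\varepsilon)\rceil$ rounds, obtaining $x_1,\ldots,x_T$. Round $t$ uses $(m_t,r_t)$, where
$$
m_t=\lceil10^4\Delta^{-3}\rceil\,t^4,\qquad \beta_t=m_t^{-2},\qquad \alpha_t=2^t\varepsilon\beta_t,\qquad r_t=\lceil s/\alpha_t^2\rceil. \tag{6}
$$
A product in round $t$ is called *accurate* if it is $(\alpha_t,\beta_t,r_t)$-accurate. The factor $2^t$ allows later rounds to use fewer observations, which avoids a factor $T$ in the total sample size.

**Lemma 3.** *Suppose that*
$$
\lambda_{k+1}+\Delta\le\theta\le\lambda_k-\Delta \tag{7}
$$
*and that all products are accurate. Then $\|x_T-\Pi e_i\|\le\ell_i/5+\varepsilon$.*

Let $J_\theta$ be the set of $i$ for which $\|x_T\|>\varepsilon$. Under the conditions of Lemma 3 for every $i$,
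$$
\{i:\ell_i>5\varepsilon/2\}\subset J_\theta\subset S. \tag{8}
$$
Since the eigenvalues are unknown, we try every multiple $\theta$ of $\Delta$ in $(0,1/2)$. At least one satisfies (7). Put
$$
\hat J=\bigcup_{\theta:\,|J_\theta|\le s}J_\theta,\qquad\text{so that }|\hat J|\le3\kappa s.
$$

It remains to specify the matrices. We split the data into disjoint batches, with $2m_t$ batches for round $t$ and one final batch. The $j$th product of round $t$ uses the sample covariance matrix of the $j$th batch of that round, for all $i$, $\theta$ and $\mu$. The estimator $\hat\Pi$ is obtained by ordinary PCA of the final batch on the variables in $\hat J$. The batch sizes are given in the proofs. Write
$$
N_*=\kappa^{32}s^2/\eta^2 .
$$

**Theorem 1.** *Assume (1)–(3) and $n\ge CN_*L$. The procedure uses at most $C\kappa^4N_*Lp^2$ operations. With probability at least $1-1/p$:*

(i) *relation (8) holds for every grid value $\theta$ that satisfies (7);*

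(ii) *$\|\hat\Pi-\Pi\|_F\le\eta$.*

**Remark 1.** For fixed $\kappa$ and $\eta$, the sample size is of order $s^2\log(e+p/s^2)$ and the time is $O(np^2)$, uniformly over $1\le k\le s$. No gaps among $\lambda_1,\ldots,\lambda_k$ are needed.

**Remark 2.** We have not optimized the constants or the power of $\kappa$. The semidefinite program needs only about $\kappa^2s^2\eta^{-2}\log p$ observations, so its dependence on $\kappa$ is much better than ours.

The factor $p^2$ comes from computing $p$ components for each of $p$ starting points. Thresholding discards almost all of them, and the survivors can be located faster. The next lemma is a form of the method of Valiant (2015) and Karppa, Kaski and Kohonen (2018). We include a proof of the version that we need. For $q>1$, define
$$
a(q)=2-\frac{q-1}{15q}\quad\text{if }q<400,\qquad a(q)=1.62\quad\text{if }q\ge400 .
$$

**Lemma 4.** *Let $u_1,\ldots,u_p,v_1,\ldots,v_p\in\mathbb R^n$ have norms at most one. Let $\rho\in(0,1]$, $\delta\in(0,1)$ and $B\ge1$. Suppose that at most $Bp$ pairs satisfy $|u_i'v_j|>(\rho/2)^q$. Then a randomized algorithm, with probability at least $1-\delta$, lists all pairs with $|u_i'v_j|>\rho$ in at most $C_qBn\rho^{-2}p^{a(q)}\log(2/\delta)$ operations.*

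**Theorem 2.** *Assume (1)–(3), fix $q>1$, and let $n\ge C_qN_*^q\log p$. With probability at least $1-1/p$, a randomized implementation of the procedure satisfies both conclusions of Theorem 1 and uses at most $C_qN_*^{C_q}p^{a(q)}$ operations.*

## 4. Extensions

With more observations, sample splitting is unnecessary. Let $\hat\Sigma$ be the sample covariance matrix of all the data. The thresholding estimator $\tilde\Sigma$ of Bickel and Levina (2008) has entries $\hat\Sigma_{ij}I(|\hat\Sigma_{ij}|>\xi)$. Since $\Sigma$ need not be sparse, $\tilde\Sigma$ need not be close to it in operator norm. It can nevertheless be used in every product in (4).

**Theorem 3.** *Assume (1)–(3), and let $\xi=c\eta^2/(\kappa^{20}s^2)$ and $n=\lceil C\xi^{-2}\log p\rceil$. Run the procedure with $\tilde\Sigma$ in all products and $\hat\Sigma$ in the final PCA. With probability at least $1-1/p$, both conclusions of Theorem 1 hold and, given the list of nonzero entries of $\tilde\Sigma$, the procedure uses at most $Cp(\kappa s/\eta)^C$ operations.*

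Hence an algorithm that lists the large sample covariances in time nearly linear in $p$ would answer the linear time question of Kumar et al. (2026) for every $k$.

Some form of correlation search is also necessary. In the light bulb problem [see Valiant (2015)], the coordinates of $X$ are uniform signs, independent except for one unknown pair with correlation $\rho>0$. This distribution satisfies (1)–(3) with $k=1$, $s=2$, $\sigma^2=2$ and $\kappa=2/\rho$. The diagonal of $\Pi$ equals $1/2$ on the pair and zero elsewhere, so an estimate with $\eta<1/4$ identifies the pair. A nearly linear algorithm for sparse PCA would therefore solve the light bulb problem in nearly linear time, and we know of no such algorithm.

## 5. Proofs

We use Bernstein's inequality for products of sub-Gaussian variables [Vershynin (2018), Lemma 2.7.7 and Corollary 2.8.3]. If $A$ is the average of $XX'$ over $N$ observations, $w,z$ are fixed unit vectors and $0<y\le1$, then
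$$
P(|w'(A-\Sigma)z|>y)\le2e^{-cNy^2}. \tag{9}
$$
Applying (9) on a $1/2$-net and a $1/4$-net of the unit sphere gives, for a fixed set $K$,
$$
\begin{aligned}
P(\|P_K(A-\Sigma)z\|>y)&\le2\cdot5^{|K|}e^{-cNy^2},\\
P(\|P_K(A-\Sigma)P_K\|>y)&\le2\cdot9^{|K|}e^{-cNy^2}.
\end{aligned}\tag{10}
$$

**Proof of Lemma 1.** Let the columns of $V$ be the $k$ leading eigenvectors, so that $\Sigma V=V\Lambda$ with $\Lambda$ diagonal. Row $i$ of $V$ has norm $\ell_i$. Hence
$$
\|P_{J^c}V\|_F\le\tfrac52\varepsilon\sqrt s<1,
$$
and $|J|\ge\|P_JV\|_F^2>k-1$.

Put $\hat A=P_JAP_J$ and $R=\hat AV-V\Lambda$. Then
$$
R=P_J(A-\Sigma)P_JV-P_J\Sigma P_{J^c}V-P_{J^c}V\Lambda .
$$
Since $\|\Sigma\|\le1/2$ and $k\le s$, we get $\|R\|_F\le\frac72\varepsilon\sqrt s$.

By interlacing and Weyl's inequality, the $(k+1)$th eigenvalue of $\hat A$ is at most $\lambda_{k+1}+\varepsilon\le\lambda_k-2\Delta$. Let $Q$ contain the $p-k$ remaining eigenvectors of $\hat A$, with diagonal eigenvalue matrix $D$. Comparing entries in $Q'R=DQ'V-Q'V\Lambda$ gives $\|Q'V\|_F\le\|R\|_F/(2\Delta)$. Therefore
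$$
\|\hat\Pi-\Pi\|_F=\sqrt2\,\|Q'V\|_F\le\frac{5\varepsilon\sqrt s}{2\Delta}\le\eta. \qquad\square
$$

**Proof of Lemma 2.** The case $x=0$ is trivial, so by homogeneity let $\|x\|=1$. Then $h\sqrt s\le2\alpha$. Put $M=\Sigma-\mu I$, which commutes with $\Pi$ and has norm at most one. By (3),
$$
P_K\Pi=\Pi P_K=\Pi\qquad\text{whenever }K\supset S. \tag{11}
$$

(i) Write $u=Mx+d_1$ with $d_1=(A_1-\Sigma)x$. For $|K|\le3r$ we have $\|P_Ku\|\le1+\beta\le2$. Thus fewer than $r$ components of $u$ exceed $h$ in absolute value. It follows that $|J|\le2r$ and $\|y\|\le2$.

(ii) Let $P=P_{J\cup S}$, $\bar y=PMx$ and $\bar v=x-M\bar y$. Since $0\preceq MPM\preceq I$, we have $\|\bar v\|\le1$. Also $|J\cup S|\le3r$ and
$$
y-\bar y=Pd_1-P_{S\setminus J}u .
$$
The last term has norm at most $h\sqrt s$. Consequently
$$
\|\Pi(y-\bar y)\|\le3\alpha,\qquad\|y-\bar y\|\le3\beta .
$$

With $d_2=(A_2-\Sigma)y$, we have $v=\bar v-M(y-\bar y)-d_2$. Hence $\|P_Kv\|\le1+5\beta\le2$ for $|K|\le3r$, and the support $K_0$ of $x^+$ has fewer than $r$ elements. Let $\bar P=P_{K_0\cup S}$. Then
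$$
x^+=\bar P\bar v+d,\qquad d=-\bar PM(y-\bar y)-\bar Pd_2-P_{S\setminus K_0}v .
$$
By (11) and the preceding bounds,
$$
\|\Pi d\|\le3\alpha+2\alpha+2\alpha=7\alpha,\qquad \|d\|\le3\beta+2\beta+2\alpha\le7\beta .
$$
Again by (11), $\Pi\bar P\bar v=(I-M^2)\Pi x$. This proves (ii).

(iii) Let $b=(I-\Pi)x$. By (11), $(I-\Pi)\bar P\bar v=\bar P(b-MPMb)$. Moreover,
$$
\|b-MPMb\|^2=\|b\|^2-2\|PMb\|^2+\|MPMb\|^2\le\|b\|^2-\|PMb\|^2 .
$$
The support of $b$ lies in $\operatorname{supp}(x)\cup S$, so $Pb=b$. Therefore
$$
\|b\|\,\|PMb\|\ge-b'Mb\ge(\mu-\lambda_{k+1})\|b\|^2\ge\Delta\|b\|^2 .
$$
Thus $\|b-MPMb\|\le(1-\Delta^2)^{1/2}\|b\|$, and (iii) follows. $\square$

**Proof of Lemma 3.** We have $2^t\varepsilon\le2\sqrt\varepsilon\le1$ for $t\le T$, so the parameters in (6) satisfy the conditions of Lemma 2. Since $\Delta\le1/6$ and $\log m\le3m^{1/3}$, we also have
$$
m_t^{-1/2}\le10^{-3}t^{-2},\qquad e^{-m_t\Delta^2/2}\le1/m_t . \tag{12}
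$$

Consider one round with input $x$, and drop the subscript $t$. The initial thresholding leaves at most $r$ components, does not increase the norm, and changes $\Pi x$ by at most $2\alpha\|x\|$. All iterates in the round have norm at most $(1+7\beta)^m\|x\|\le2\|x\|$. Summing the errors in Lemma 2 over the $m$ steps gives, for each center,
$$
\|\Pi x^\mu-[I-(\Sigma-\mu I)^2]^m\Pi x\|\le15m\alpha\|x\| \tag{13}
$$
and
$$
\|(I-\Pi)x^\mu\|\le(e^{-m\Delta^2/2}+14m\beta)\|x\|\le\frac{15}m\|x\|. \tag{14}
$$
There are at most $m$ centers, and
$$
Z_m\ge\int_{|w|\le m^{-1/2}}(1-mw^2)\,dw\ge m^{-1/2}.
$$
The weights in (5) therefore sum to at most $\sqrt m$.

Next we show that the sum over centers is nearly constant on the leading eigenvalues. Fix $\lambda\in[\theta+\Delta,1/2]$ and put $g(\mu)=[1-(\lambda-\mu)^2]^m$. Its total variation on $[0,1]$ is at most 2. Hence $m^{-1}\sum_\mu g(\mu)$ differs by at most $2/m$ from $\int_\theta^{\theta'}g$, where $\theta'=\theta+\lfloor m(1-\theta)\rfloor/m$. Because
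$$
[\lambda-\Delta,\lambda+\Delta]\subset[\theta,\theta']\subset[\lambda-1,\lambda+1],
$$
this integral differs from $Z_m$ by at most $2e^{-m\Delta^2}\le2/m$. Thus
$$
\Bigl|\frac1{mZ_m}\sum_\mu g(\mu)-1\Bigr|\le\frac4{\sqrt m}. \tag{15}
$$
By (7), this applies to each of $\lambda_1,\ldots,\lambda_k$.

Write $a_t=\Pi x_t$ and $b_t=(I-\Pi)x_t$. Combining (12)–(15), we obtain
$$
\|a_t-a_{t-1}\|\le10^{-3}t^{-2}\bigl(4\|a_{t-1}\|+15\cdot2^t\varepsilon\|x_{t-1}\|\bigr),\qquad \|b_t\|\le\|x_{t-1}\|/8 .
$$
Let $a_*=\max_{0\le t\le T}\|a_t\|$. Induction on the second inequality gives $\|x_t\|\le8^{-t}+8a_*/7$. Insert this in the first inequality and sum, using $2^t\varepsilon\le1$, $\sum t^{-2}<1.65$ and $\sum_{t\ge1}2^t8^{1-t}=8/3$. The result is
$$
\max_{t\le T}\|a_t-a_0\|\le10^{-3}(35a_*+40\varepsilon)\le(a_*+\varepsilon)/25 .
$$
Since $a_0=\Pi e_i$ has norm $\ell_i$, it follows that $a_*+\varepsilon\le\frac{25}{24}(\ell_i+\varepsilon)$. Finally, $\|b_T\|\le8^{-T}+a_*/7$ and $8^{-T}\le\varepsilon/2$. Hence
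$$
\|x_T-\Pi e_i\|\le\Bigl(\frac1{24}+\frac{25}{168}\Bigr)(\ell_i+\varepsilon)+\frac\varepsilon2\le\frac{\ell_i}5+\varepsilon. \qquad\square
$$

**Proof of Theorem 1.** Give each batch of round $t$ the size $n_t=\lceil Cm_t^5r_tL\rceil$, and give the final batch the size $n_0=\lceil C\kappa sL/\varepsilon^2\rceil$. Since $r_t\le2s\varepsilon^{-2}4^{-t}m_t^4$, the number of observations used is
$$
n_0+\sum_t2m_tn_t\le CsL\varepsilon^{-2}\sum_{t\ge1}4^{-t}m_t^{10}\le CN_*L .
$$

(i) The vector multiplied by a batch covariance matrix depends only on earlier batches. We may therefore apply (10) conditionally on them. Let $\bar r=\min(3r_t,p)$. Since $r_t\ge4^{-t}s^2$,
$$
\log\Bigl[\binom p{\bar r}5^{\bar r}\Bigr]\le Cr_t(L+t).
$$
Also $\log p\le L+2\log s\le3sL$. Our choice of $n_t$ gives
$$
n_t\beta_t^2\ge Cm_tr_tL,\qquad n_t\alpha_t^2\ge Cm_tsL .
$$
Apply (10) with $K=S$ and with all sets of size $\bar r$. For $C$ large enough, a given product in round $t$ fails to be accurate with probability at most $p^{-3}m_t^{-4}$.

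There are at most $3\kappa\le m_t$ cutoffs, so round $t$ contains at most $2pm_t^3$ products. Thus all products are accurate except with probability at most $2p^{-2}\sum_tm_t^{-1}\le1/(4p)$. Lemma 3 gives (i).

(ii) The final batch is independent of $\hat J$, and $|\hat J|\le3\kappa s$. By (10), the operator norm condition of Lemma 1 fails with probability at most $1/(4p)$. By (i), $\hat J$ contains every $i$ with $\ell_i>5\varepsilon/2$. Lemma 1 gives (ii).

A product in round $t$ can be computed from the data in $O(n_tp)$ operations. The total is at most $C\kappa p^2\sum_tm_t^2n_t\le C\kappa^4N_*Lp^2$. This bound also covers the $O(n_0|\hat J|^2+|\hat J|^3)$ operations of the final PCA. $\square$

**Proof of Lemma 4.** Append to each vector a private coordinate that makes its norm one. This does not change the products $u_i'v_j$. Take the signs of the inner products of all vectors with a common standard Gaussian vector. The signs for $u_i$ and $v_j$ have correlation $c_{ij}=(2/\pi)\arcsin(u_i'v_j)$, which satisfies
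$$
|u_i'v_j|/2\le|c_{ij}|\le|u_i'v_j| .
$$

Let $\rho_0=\rho/2$, $q'=q/(q-1)$ and $g=\lceil p^\gamma\rceil$, with $\gamma$ chosen below. Let $w$ be the least integer such that $16g\rho_0^{(q-1)w}\le1$. Then $w\le C_q\log p$, and
$$
N=\lceil256g^2\rho_0^{-2w}\rceil\le C_q\rho^{-2}p^{2\gamma q'} .
$$
Multiplying $w$ independent sets of signs gives signs $U_i,V_j$ with $EU_iV_j=c_{ij}^w$. Generate $N$ independent copies $U_{i\nu},V_{j\nu}$, and further independent uniform signs $\zeta_i,\tilde\zeta_j$. Partition the indices into $\lceil p/g\rceil$ groups of size at most $g$. For each pair of groups $G,H$, compute
$$
Y=\frac1N\sum_{\nu=1}^N\Bigl(\sum_{i\in G}\zeta_iU_{i\nu}\Bigr)\Bigl(\sum_{j\in H}\tilde\zeta_jV_{j\nu}\Bigr).
$$
Its conditional mean given $\zeta,\tilde\zeta$ is $\bar Y=\sum_{i\in G,j\in H}\zeta_i\tilde\zeta_jc_{ij}^w$, and
$$
E(Y-\bar Y)^2\le g^2/N\le\rho_0^{2w}/256 .
$$

Suppose first that no pair in $G\times H$ has $|u_i'v_j|>\rho_0^q$. Then $E\bar Y^2\le g^2\rho_0^{2qw}\le\rho_0^{2w}/256$, so $P(|Y|\ge\rho_0^w/2)\le1/32$.

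Suppose next that some pair has $|u_i'v_j|>\rho$. Fix all the signs $\zeta,\tilde\zeta$ except $\zeta_i$ and $\tilde\zeta_j$. The average of $\zeta_i\tilde\zeta_j\bar Y$ over their four values is $c_{ij}^w$. Hence $P(|\bar Y|\ge\rho_0^w)\ge1/4$, and $P(|Y|\ge\rho_0^w/2)\ge1/4-1/64$.

Repeat the experiment $\lceil C\log(2p/\delta)\rceil$ times with the same groups. Flag $(G,H)$ if $|Y|\ge\rho_0^w/2$ in at least one eighth of the repetitions. By Hoeffding's inequality, with probability at least $1-\delta$, all pairs of groups of the second kind are flagged and none of the first kind is. Then at most $Bp$ are flagged, and we check their members directly in $O(Bpg^2n)$ operations.

In each repetition, the signs cost $O(pNwn)$ operations. All values of $Y$ are obtained from at most $C_q\rho^{-2}$ matrix products with outer dimensions $\lceil p^{1-\gamma}\rceil$ and inner dimension $\lceil p^{2\gamma q'}\rceil$. We use two known bounds.

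- A $D\times\lfloor D^{0.17}\rfloor$ matrix can be multiplied by a $\lfloor D^{0.17}\rfloor\times D$ matrix in $D^{2+o(1)}$ operations [Coppersmith (1982)]. For $q<400$, take $\gamma=1/(15q')$. Then $2\gamma q'=2/15<0.17(1-\gamma)$, so each product costs $p^{2-2\gamma+o(1)}$.
- Two $D\times D$ matrices can be multiplied in $O(D^{2.38})$ operations [Coppersmith and Winograd (1990)]. For $q\ge400$, take $\gamma=0.309$. Splitting into square blocks gives the exponent $2(1-\gamma)+0.76\gamma q'<1.618$.

In both cases the exponent for the matrix products, and the exponent $1+2\gamma q'$ for the other work, are strictly less than $a(q)$. This absorbs all powers of $\log p$. $\square$

**Proof of Theorem 2.** Put $\rho_t=r_t^{-1/2}$ and $\tau_t=(\rho_t/2)^q$. Enlarge the batches of round $t$ to the size
$$
n_t'=n_t+\lceil C\tau_t^{-2}\log(pm_t)\rceil .
$$
Since $\tau_t^{-2}=(4r_t)^q$, the additional number of observations is at most
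$$
C_q(s/\varepsilon^2)^q\log p\sum_{t\ge1}4^{-qt}m_t^{4q+2}\le C_qN_*^q\log p .
$$

Consider first the procedure with all products computed in full. By the proof of Theorem 1, all products are accurate and both conclusions hold, except with probability $1/(2p)$. By (9) and a union bound, except with a further probability $1/(4p)$, every product $Az$ in round $t$ also satisfies
$$
\|(A-\Sigma)z\|_\infty\le\tau_t\|z\|/2,\qquad z'Az\le\|z\|^2,\qquad\max_jA_{jj}\le1 . \tag{16}
$$

We now compute the same iterates faster, treating all $p$ starting points together. Fix the cutoff, the round, the center and the position of the product within the round. Let $z_i$ be the vector to be multiplied for starting point $i$, and omit any that are zero. Let $\mathbf X$ be the data matrix of the batch, and set
$$
u_i=\frac{\mathbf Xz_i}{\sqrt{n_t'}\,\|z_i\|},\qquad v_j=\frac{\mathbf Xe_j}{\sqrt{n_t'}} .
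$$
By (16), these vectors have norms at most one, and $u_i'v_j=(Az_i)_j/\|z_i\|$. If $|u_i'v_j|>\tau_t$, then $|(\Sigma z_i)_j|>\tau_t\|z_i\|/2$. As $\|\Sigma\|\le1/2$, this occurs for at most $\tau_t^{-2}$ indices $j$ for each $i$.

Lemma 4, with $B=\tau_t^{-2}$ and $\delta=p^{-3}m_t^{-4}$, thus lists all pairs with $|(Az_i)_j|>\|z_i\|/\sqrt{r_t}$. All calls succeed except with probability at most $1/(4p)$.

In step (4) we have $z_i=x$ or $z_i=y$. In both cases $\|z_i\|/\sqrt{r_t}\le h$, by Lemma 2(i). So every component that survives thresholding either is listed or lies in the support of a vector already computed in that step. These supports have size at most $2r_t$. We evaluate the listed components and those in the supports directly, and obtain exactly the same iterates.

The number of calls and the quantities $r_t$ and $\tau_t^{-2}$ are bounded by $C_qN_*^{C_q}$, and so is $n_t'/\log p$. The extra factor $\log p$ is absorbed by the strict inequalities at the end of the proof of Lemma 4. The remaining work is at most $C_qN_*^{C_q}p\log p$. $\square$

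**Proof of Theorem 3.** By (9), with probability at least $1-1/p$, all entries of $\hat\Sigma-\Sigma$ are at most $\xi/2$ in absolute value. We work on this event. All entries of $\tilde\Sigma-\Sigma$ are then at most $2\xi$ in absolute value. A nonzero entry of $\tilde\Sigma$ requires $|\Sigma_{ij}|>\xi/2$. Since $\|\Sigma e_i\|\le1/2$, each column of $\tilde\Sigma$ has at most $\xi^{-2}$ nonzero entries.

By (6), $\max_tr_t/\beta_t\le C\kappa^{20}s^2/\eta^2$. For $c$ small enough, therefore, $5\xi r_t\le\beta_t$ for all $t$. If $z$ has at most $2r_t$ nonzero components, then
$$
\|(\tilde\Sigma-\Sigma)z\|_\infty\le2\xi\sqrt{2r_t}\,\|z\| .
$$
On any set of at most $3r_t$ coordinates, this error has norm at most $5\xi r_t\|z\|\le\beta_t\|z\|$. On $S$ it has norm at most $3\xi r_t\sqrt{s/r_t}\,\|z\|\le\alpha_t\|z\|$. Thus $\tilde\Sigma z$ is accurate.

By induction using parts (i) and (ii) of Lemma 2, every vector to be multiplied in round $t$ has at most $2r_t$ nonzero components. Hence all products are accurate, and Lemma 3 gives (8). Also
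$$
\|P_{\hat J}(\hat\Sigma-\Sigma)P_{\hat J}\|\le3\kappa s\xi/2\le\varepsilon,
$$
so Lemma 1 applies.

Each product costs $O(r_t\xi^{-2})$ operations. The total is at most $C\kappa p\,\xi^{-2}\sum_tm_t^2r_t\le Cp(\kappa s/\eta)^C$, and a bound of the same form holds for the final PCA. $\square$

## References

Berthet, Q. and Rigollet, P. (2013). Complexity theoretic lower bounds for sparse principal component detection. In *Conference on Learning Theory*.

Bickel, P. J. and Levina, E. (2008). Covariance regularization by thresholding. *Ann. Statist.* **36**.

Coppersmith, D. (1982). Rapid multiplication of rectangular matrices. *SIAM J. Comput.* **11**.

Coppersmith, D. and Winograd, S. (1990). Matrix multiplication via arithmetic progressions. *J. Symbolic Comput.* **9**.

Deshpande, Y. and Montanari, A. (2016). Sparse PCA via covariance thresholding. *J. Mach. Learn. Res.* **17**.

Frostig, R., Musco, C., Musco, C. and Sidford, A. (2016). Principal component projection without principal component analysis. In *International Conference on Machine Learning*.

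Iakovidis, G. and Pensia, A. (2026). Fast algorithms for sparse PCA and robust sparse estimation. arXiv:2609.09701.

Johnstone, I. M. and Lu, A. Y. (2009). On consistency and sparsity for principal components analysis in high dimensions. *J. Amer. Statist. Assoc.* **104**.

Karppa, M., Kaski, P. and Kohonen, J. (2018). A faster subquadratic algorithm for finding outlier correlations. *ACM Trans. Algorithms* **14**.

Kumar, S., Sarkar, P., Tian, K. and Zhang, P. (2026). Combinatorial sparse PCA beyond the spiked identity model. arXiv:2603.02607.

Ma, Z. (2013). Sparse principal component analysis and iterative thresholding. *Ann. Statist.* **41**.

Pensia, A. (2024). A subquadratic time algorithm for robust sparse mean estimation. In *International Conference on Machine Learning*.

Valiant, G. (2015). Finding correlations in subquadratic time, with applications to learning parities and the closest pair problem. *J. ACM* **62**.

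Vershynin, R. (2018). *High-Dimensional Probability*. Cambridge Univ. Press.

Vu, V. Q., Cho, J., Lei, J. and Rohe, K. (2013). Fantope projection and selection: A near-optimal convex relaxation of sparse PCA. In *Advances in Neural Information Processing Systems* **26**.

Wang, L.-W. and Zunger, A. (1994). Solving Schrödinger's equation around a desired energy: Application to silicon quantum dots. *J. Chem. Phys.* **100**.

Wang, Z., Lu, H. and Liu, H. (2014). Nonconvex statistical optimization: Minimax-optimal sparse PCA in polynomial time. arXiv:1408.5352.

Yuan, X.-T. and Zhang, T. (2013). Truncated power method for sparse eigenvalue problems. *J. Mach. Learn. Res.* **14**.
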